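\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.65cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\E}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\fe}{\mathfrak e}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fw}{\mathfrak w}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\sh}{\mathsf h}
\newcommand{\sd}{\mathsf d}
\newcommand{\dd}{\,\mathrm d}
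\newcommand{\vphi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dv}{div}

\title{A real-space proof of the superdiffusive invariance principle\\
for the two-dimensional ASEP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Moulard [arXiv:2610.18847] recently proved that the density fluctuations of the
two-dimensional asymmetric simple exclusion process with uniaxial asymmetry converge, under a
logarithmically superdiffusive rescaling, to a linear stochastic heat equation. We give a short
proof of this theorem, under the same hypotheses and including its version conditional on the
initial configuration. We also recover the sharp $(\log t)^{2/3}$ law for the diffusivity and the
central limit theorem for the second-class particle.

The proof rests on an explicit local corrector, built from products of linear functions of the
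occupation variables that live on disjoint annuli. The generator acts on such products by the
Leibniz rule. As a result we need neither the Stochastic Burgers Equation, nor a resolvent
expansion in Fock space, nor a removal of the hard-core constraint.
\end{abstract}

\tableofcontents

\section{Introduction}

The asymmetric simple exclusion process (ASEP) is the basic example of a driven lattice gas with
one conservation law. Its invariant measures are products, but its space-time fluctuations depend
strongly on the dimension. Van Beijeren, Kutner and Spohn~\cite{vBKS} predicted that the
diffusivity in the direction of the drift stays bounded for $d\ge3$, grows like $t^{1/3}$ for
$d=1$, and grows like $(\log t)^{2/3}$ for $d=2$.

For $d\ge 3$, Landim and Yau~\cite{LY} split the current into a gradient and an element of the
range of the generator. This fluctuation-dissipation relation leads to Gaussian
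fluctuations~\cite{CLO}. For $d=1$ and nearest-neighbour jumps, the order $t^{1/3}$ was proved
in~\cite{BS}. For $d=2$, superdiffusivity was proved in~\cite{LQSY}, and Yau~\cite{Yau} found the
exponent $2/3$ for the Laplace transform of the diffusivity. The sharp constant and the Gaussian
scaling limit were obtained first for the Stochastic Burgers Equation (SBE), by Cannizzaro, Moulard
and Toninelli~\cite{CMT} (see also~\cite{CKM}), and then for the ASEP, by Moulard~\cite{Mou}.

The proof in~\cite{Mou} transfers the analysis of the SBE to the lattice. Here we prove the same
theorems by working directly with the particle system.

\subsection{The model}

Let $r\colon\Z^2\to\R_+$ be finitely supported, with $r(0)=0$, and suppose that its support
generates $\Z^2$. The ASEP $(\eta_t)_{t\ge0}$ on $\{0,1\}^{\Z^2}$ has generator
\[
LF(\eta)=\sum_{x,z}r(z)\,\eta(x)\big(1-\eta(x+z)\big)\big(F(\eta^{x,x+z})-F(\eta)\big),
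\]
where $\eta^{x,y}$ is $\eta$ with the values at $x$ and $y$ exchanged. We fix $\rho\in(0,1)$. The
Bernoulli product measure $\nu_\rho$ is invariant, and $\bP_\nu$ denotes the law of the process
with initial distribution $\nu$. Let $s$ and $a$ be the even and odd parts of $r$, and set
\[
D_0=\sum_z s(z)\,zz^T,\qquad \fw=\sum_z a(z)\,z .
\]
The matrix $D_0$ is positive definite. As in~\cite{Mou}, we assume the following.

\begin{assumption}[Uniaxial asymmetry]\label{ass}
The drift $\fw$ is nonzero and $a$ is supported on $\R\fw$.
\end{assumption}

Write $\fw=\lambda\fe$ with $\lambda>0$ and $(\fe,\ff)$ an orthonormal basis, and put
\[
\chi=\rho(1-\rho),\quad c=\lambda\sqrt\chi,\quad v=(1-2\rho)\fw,\quad d_\perp=\ff^TD_0\ff,\quad
\sigma_x=\frac{\eta(x)-\rho}{\sqrt\chi}.
\]

\subsection{Main results}

The three theorems below are those of~\cite[Section 1.2]{Mou}. They involve
\[
d^{\lim}=\Big(\frac{3c^2}{2\pi\sqrt{d_\perp}}\Big)^{2/3},\qquad
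D^{\lim}=d^{\lim}\fe\fe^T+d_\perp\ff\ff^T,\qquad
\Sigma^\tau=\sqrt\tau\,\big((\log\tau)^{1/3}\fe\fe^T+\ff\ff^T\big).
\]
Let $X_t$ be the position of a second-class particle started at the origin, the other sites being
distributed according to $\nu_\rho$. The basic coupling~\cite{Lig} gives
\begin{equation}\label{e:2pt}
\bP(X_t=x)=\E_{\nu_\rho}\big[\sigma_0(\eta_0)\,\sigma_x(\eta_t)\big].
\end{equation}
The mean of $X_t$ is $tv$, and the bulk diffusivity is $D(t)=t^{-1}\mathrm{Cov}(X_t)$.

\begin{theorem}[Diffusivity]\label{th:diff}
As $t\to\infty$, $D(t)=D_0+(d^{\lim}+o(1))(\log t)^{2/3}\,\fe\fe^T$.
\end{theorem}

\begin{theorem}[Second-class particle]\label{th:second}
As $t\to\infty$, $(\Sigma^t)^{-1}(X_t-tv)$ converges in law to the centred Gaussian vector with
covariance $D^{\lim}$.
\end{theorem}

The main theorem concerns the fluctuation field $Y^\tau_t=Z^\tau_t[\eta_{\tau t}]$, where
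\[
Z^\tau_t[\eta](\vphi)=(\det\Sigma^\tau)^{-1/2}\sum_{x\in\Z^2}\sigma_x\,
\vphi\big((\Sigma^\tau)^{-1}(x-\tau tv)\big),\qquad\vphi\in\cS(\R^2).
\]
Let $\cA=\frac12\nabla\cdot D^{\lim}\nabla$, and let $\vec\xi$ be an $\R^2$-valued space-time white
noise. We write $\bP^{\lim}_\pi$ for the law of the solution of
\begin{equation}\label{e:she}
\partial_tY=\cA Y+\nabla\cdot(D^{\lim})^{1/2}\vec\xi
\end{equation}
whose initial condition is independent of $\vec\xi$ and has law $\pi$. The law $\mathbb P$ of
spatial white noise is invariant for~\eqref{e:she}.

\begin{theorem}[Superdiffusive invariance principle]\label{th:main}
As $\tau\to\infty$, the law of $Y^\tau$ under $\bP_{\nu_\rho}$ converges weakly to
$\bP^{\lim}_{\mathbb P}$ in $D(\R_+,\cS'(\R^2))$. Moreover, for every bounded continuous function
$F$ on this space,
\begin{equation}\label{e:quenched}
\int\nu_\rho(\mathrm d\eta)\,\Big|\E_\eta[F(Y^\tau)]-\E^{\lim}_{Z^\tau_0[\eta]}[F(Y)]\Big|
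\longrightarrow0 .
\end{equation}
\end{theorem}

\begin{remark}
Our proof bounds the $o(1)$ in Theorem~\ref{th:diff} by $(\log t)^{-1/12+o(1)}$. This rate is not
part of the theorem, and it is weaker than the rate $(\log t)^{-1/6+o(1)}$ obtained in~\cite{Mou}.
\end{remark}

\subsection{Main novelties and comparison with the first proof}

Both proofs go through an approximate fluctuation-dissipation relation. In~\cite{Mou} the corrector
comes from a series in the Fock space of the SBE. The series is controlled by replacement lemmas in
several weighted norms, and is then carried to the ASEP by comparing three generators on three
different spaces.

Our corrector is the finite sum
\[
U(h)=\sum_j\sum_{x}\sum_{u\neq0}h(x)\,g_j(u)\,\sigma_x\sigma_{x+u}\prod_{i>j}\big(1+\ell_i(x)\big).
\]
Here $g_j$ is the part of a Green function that belongs to the $j$-th of a family of concentric
annuli, and $\ell_i(x)$ is a linear function of the occupation variables in the $i$-th annulus
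around $x$. This form has three consequences.
\begin{itemize}
\item The factors are independent and $L$ acts on one at a time. The exclusion rule is handled
exactly, in the short computation~\eqref{e:exact}.
\item The annuli are separated by wide gaps. Hence all Taylor remainders can be discarded using
bounds that lose arbitrary powers of $\log\tau$. The remaining errors are energies of explicit
flows on $\Z^2$.
\item The corrector has finite range, much smaller than $\sqrt\tau$. Hence the bracket of its
martingale concentrates, and one corrector suffices for both tightness and the identification of
the limit. No convergence of semigroups or of chaos expansions is needed.
\end{itemize}

\subsection{Relation with the literature}

The multiplicative form of $U$ is borrowed from the scale-by-scale proxy corrector that
Chatzigeorgiou, Morfe, Otto and Wang~\cite{CMOW} introduced for a diffusion in the curl of the
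Gaussian free field; see~\cite{ABK} for the invariance principle in that setting. Ordering the
terms of a corrector by scale is also the idea behind the Ansatz of~\cite{CMT}, and the factor
$\frac12$ in~\eqref{e:half} plays the part of the contraction constant found there. What we add is
the localisation in disjoint annuli with gaps, which makes this scheme an exact computation for the
exclusion generator.

Replacing a product of occupation variables by block averages is the second-order Boltzmann-Gibbs
principle of Gon\c calves and Jara~\cite{GJ}, and doing so with flows is due to Jara and
Menezes~\cite{JM}. The proof of Lemma~\ref{l:Hm}(b) uses the reduction to a two-point function
from~\cite{LQSY}. Lemma~\ref{l:ito} is the It\^o trick~\cite{KLO,GuJ}, with a mass adapted to the
time window as in~\cite{Mou}. The deductions in Section~\ref{s:second} follow~\cite{Mou}. We use no
result from~\cite{Mou} or~\cite{CMT}.

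\subsection*{Organisation of the paper}

Section~\ref{s:prelim} collects elementary tools and ends with an outline of the construction.
Section~\ref{s:FD} proves the fluctuation-dissipation relation. Theorem~\ref{th:main} is proved in
Section~\ref{s:IP}, and Theorems~\ref{th:diff} and~\ref{th:second} in Section~\ref{s:second}. The
appendix contains the proof of the It\^o trick.

\subsection*{Notations}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of
$L^2(\nu_\rho)$. For functions of space we write $\partial=\fe\cdot\nabla$,
$\nabla_zf=f(\cdot+z)-f$, $\Delta_D=\nabla\cdot D\nabla$ and $\sigma(f)=\sum_{x\in\Z^2}f(x)\sigma_x$.
Fix $l_0\ge2$ such that $r(z)=0$ for $|z|>l_0$. Let $\B$ be the set of pairs of distinct sites at
distance at most $l_0$, and put $\nabla^bF(\eta)=F(\eta^b)-F(\eta)$ for $b\in\B$. An \emph{edge} is
a pair $b=(b^-,b^+)$ with $b^+-b^-\in\{e_1,e_2\}$.

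The time scale $\tau$ is always large. We set
\[
m=\lceil(\log\log\tau)^2\rceil,\qquad\Lambda=e^{m/4},\qquad R_j=e^{j^2}.
\]
Let $M$ be the largest integer with $M^2+mM\le\frac12\log\tau$, and let $R=R_M$. Then
\begin{equation}\label{e:scales}
2M^2=\log\tau-O(mM),\qquad e^{mM}\le\sqrt\tau/R\le e^{2mM}.
\end{equation}
We write $A\lesssim B$ if $A\le CB$, and $A\preceq B$ if $A\le M^CB$. Constants $C$ depend only on
$r$, $\rho$ and, from Section~\ref{s:IP} on, on a test function and a time horizon. Note that
$\log\tau\preceq1$, while $M^C/\Lambda\to0$ for every $C$.

\section{Preliminaries}\label{s:prelim}

\subsection{The generator}

The monomials $\prod_{x\in A}\sigma_x$, for finite $A\subset\Z^2$, form an orthonormal basis of
$L^2(\nu_\rho)$, and $\sigma_x^2=1+\kappa\sigma_x$ with $\kappa=(1-2\rho)/\sqrt\chi$. A
\emph{polynomial of degree at most $n$} is an element of the closed span of the monomials with
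$|A|\le n$. Such a polynomial satisfies Bonami's inequality~\cite[Chapter 10]{OD}:
\begin{equation}\label{e:bonami}
\|F\|_{L^4}\le C^n\|F\| .
\end{equation}
The symmetric part of $L$ is $S=\frac12\sum_{x,z}s(z)\nabla^{\{x,x+z\}}$. It preserves degrees and
is bounded on polynomials of bounded degree. By irreducibility, every exchange in $\B$ is a bounded
product of allowed exchanges, so the Dirichlet form satisfies
\[
\cE(F):=-\langle F,LF\rangle\asymp\sum_{b\in\B}\|\nabla^bF\|^2 .
\]
The \emph{Leibniz rule} $L(FG)=F\,LG+G\,LF$ holds whenever no exchange in $\B$ changes both $F$
and $G$.

Expanding $\eta(x)(1-\eta(x+z))$ in the variables $\sigma$ gives, for every summable $f$ and every
configuration,
\begin{equation}\label{e:Llin}
\sum_xf(x)L\sigma_x=\sigma(\mathsf Lf)-\sqrt\chi\sum_{x,z}a(z)\,\nabla_zf(x)\,\sigma_x\sigma_{x+z},
\qquad\mathsf L=\sum_zp(z)\nabla_z .
\end{equation}
Here $p=s+(1-2\rho)a$, so that $\sum_zp(z)z=v$ and $\sum_zp(z)zz^T=D_0$. For a kernel $\theta$ and
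a function $h$, which may depend on $\eta$, let
\[
Q[\theta](h)=\sum_x\sum_{u\ne0}h(x)\,\theta(u)\,\sigma_x\sigma_{x+u},\qquad
\theta_*(z)=\lambda^{-1}a(z)\,z\cdot\fe .
\]
The kernel $\theta_*$ has total mass $1$. By Assumption~\ref{ass},
$a(z)z=\lambda\theta_*(z)\fe$. So the last term of~\eqref{e:Llin} is $-cQ[\theta_*](\partial f)$ to
first order. We call $Q[\theta_*]$ the \emph{current}.

\subsection{Bounds in \texorpdfstring{$H^{-1}$}{H-1}}

Define
\[
\|V\|_{-1}^2=\langle V,(\tau^{-1}-S)^{-1}V\rangle
=\sup_{F\text{ local}}\frac{\langle V,F\rangle^2}{\tau^{-1}\|F\|^2+\cE(F)}\le\tau\|V\|^2 .
\]
If $V$ has degree at most $n$, the supremum can be restricted to $F$ of degree at most $n$.

\begin{lemma}\label{l:Hm}
In each sum below, assume that the sites displayed in front of $H$ are distinct, and that $H$ is a
polynomial of degree $O(M)$ which does not depend on these sites.
\begin{itemize}
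\item[(a)] $\big\|\sum_x\sigma_xH(x)\big\|^2\preceq\sum_x\|H(x)\|^2$.
\item[(b)] $\big\|\sum_{x,u}\sigma_x\sigma_{x+u}H(x,u)\big\|_{-1}\preceq
\sum_u\big(\sum_x\|H(x,u)\|^2\big)^{1/2}$.
\item[(c)] For each $z\neq0$,
$\big\|\sum_{x,y}\sigma_x\sigma_{x+z}\sigma_yH(x,y)\big\|_{-1}^2\preceq\sum_{x,y}\|H(x,y)\|^2$.
\item[(d)] Let $b$ range over edges. Suppose that each monomial of $H(x,b)$ contains at most one
site that is at least as close to $b$ as $x$ is. Then
\[
\Big\|\sum_{x,b}\sigma_x(\sigma_{b^+}-\sigma_{b^-})H(x,b)\Big\|_{-1}^2\lesssim
\sum_{x,b}\|H(x,b)\|^2 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
If each monomial occurs in at most $q$ of the functions $F_x$, then
$\|\sum_xF_x\|^2\le q\sum_x\|F_x\|^2$ by Cauchy-Schwarz. This proves (a), with $q$ the degree.

For (b), let $F$ be local of degree $n=O(M)$, and let $\sd_xF$ be the coefficient of $\sigma_x$ in
$F$. Thus $\sum_x\|\sd_xF\|^2\le n\|F\|^2$. Put $\omega_x(u)=\|\sd_x\sd_{x+u}F\|$ for $u\neq0$.
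Since $|\langle\sigma_x\sigma_{x+u}H,F\rangle|\le\|H\|\,\omega_x(u)$, it suffices to show that
\begin{equation}\label{e:pair}
\sum_x\sup_{u\ne0}\omega_x(u)^2\preceq\tau^{-1}\|F\|^2+\cE(F).
\end{equation}
Fourier inversion and the bound $\int_{[-\pi,\pi]^2}(\tau^{-1}+|k|^2)^{-1}\dd k\lesssim\log\tau$
give, for $\omega\in\ell^2(\Z^2)$,
\[
\sup_u\omega(u)^2\lesssim\log\tau\,\Big(\tau^{-1}\sum_u\omega(u)^2
+\sum_{|u-u'|=1}(\omega(u)-\omega(u'))^2\Big).
\]
The same holds on $\Z^2\setminus\{0\}$: set $\omega(0)=\omega(e_1)$ and bound the four new
differences along paths around the origin. Now $\sum_{x,u}\omega_x(u)^2\le n^2\|F\|^2$. If $u,u'$
are nonzero neighbours and $b=\{x+u,x+u'\}$, then $\omega_x(u')=\|\sd_x\sd_{x+u}(F+\nabla^bF)\|$,
because the exchange preserves $\nu_\rho$. Hence $|\omega_x(u)-\omega_x(u')|\le\|\sd_x\nabla^bF\|$.
The squares of these bounds, summed over $x$ and $b$, give $O(n)\,\cE(F)$. This
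proves~\eqref{e:pair}.

Part (c) is (b) with the single value $u=z$, followed by (a).

For (d), let $G_b=\sum_x\sigma_xH(x,b)$. A monomial occurs in at most two of the summands, so
$\|G_b\|^2\le2\sum_x\|H(x,b)\|^2$. Since $G_b$ is invariant under the exchange along $b$,
\[
\langle(\sigma_{b^+}-\sigma_{b^-})G_b,F\rangle
=-\tfrac12\langle(\sigma_{b^+}-\sigma_{b^-})G_b,\nabla^bF\rangle .
\]
We conclude by summing over $b$ and using Cauchy-Schwarz.
\end{proof}

\subsection{Flows}\label{s:flows}

A \emph{flow} is a finitely supported function $\Theta$ on edges, and its \emph{energy} is
$\sum_b\Theta(b)^2$. We write $\theta=\dv\Theta$ if, for every $\omega\colon\Z^2\to\R$,
\begin{equation}\label{e:div}
\sum_u\theta(u)\omega(u)=\sum_b\Theta(b)\big(\omega(b^+)-\omega(b^-)\big).
\end{equation}
We construct flows in the continuum and then discretise them. Let
$T(y)=(1-|y_1|)_+(1-|y_2|)_+$ and $\overline\theta(u)=\int\theta(y)T(y-u)\dd y$. This operation
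preserves total mass and is a contraction from $L^2(\R^2)$ to $\ell^2(\Z^2)$. Let
$T_1(y)=\mathbf 1_{[0,1]}(y_1)(1-|y_2|)_+$, and define $T_2$ symmetrically. For a smooth compactly
supported vector field $V$, integration by parts gives
\begin{equation}\label{e:disc}
\overline{\nabla\cdot V}=\dv\Theta,\qquad\Theta(u,u+e_i)=-\int V_i(y)\,T_i(y-u)\dd y .
\end{equation}
By Jensen's inequality, the energy of $\Theta$ is at most $\int|V|^2$. Its support is within
distance $3$ of that of $V$.

Fix a smooth radial probability density $\vartheta$ supported in $\{1\le|y|\le2\}$, and let
\[
\vartheta_{A,B}(y)=\frac1{AB}\,\vartheta\Big(\frac{y\cdot\fe}A,\frac{y\cdot\ff}B\Big),\qquad
\vartheta_A=\vartheta_{A,A}.
\]

\begin{lemma}\label{l:flow}
Let $0<A\le B$.
\begin{itemize}
\item[(a)] There is a smooth radial function $G=G_{A,B}$ with $\Delta G=\vartheta_B-\vartheta_A$.
It equals $\frac1{2\pi}\log(B/A)$ on $\{|y|\le A\}$ and vanishes on $\{|y|\ge2B\}$. Moreover
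$0\le G\le G(0)$, $|\nabla^kG(y)|\le C_k|y|^{-k}$ for $k\ge1$, and $\int|\nabla G|^2\le G(0)$.
\item[(b)] We have $\vartheta_B-\vartheta_{B,A}=\nabla\cdot V$ for a smooth field $V$ supported in
$\{A\le|y|\le2B\}$ with $\int|V|^2\lesssim1$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), let $\gamma$ be the compactly supported radial function with
$\nabla\gamma=-y\,\vartheta(y)$. It equals $1/(2\pi)$ on the unit disc, and
$\Delta[\gamma(\cdot/t)]=t\,\partial_t\vartheta_t$. Take $G=\int_A^B\gamma(\cdot/t)\dd t/t$. The
last bound follows from $\int|\nabla G|^2=\int G\,(\vartheta_A-\vartheta_B)$.

For (b), take $V=-\ff\int_A^Bt^{-1}(y\cdot\ff)\,\vartheta_{B,t}(y)\dd t$. The integrand has $L^2$
norm $O((Bt)^{-1/2})$, and $\int_0^B(Bt)^{-1/2}\dd t=2$.
\end{proof}

\subsection{The Green-Kubo formula}

The following classical identity~\cite{LOY,LQSY,QV} is used only for Theorem~\ref{th:diff}. Let
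$I_x(t)=\int_0^t\sum_z\theta_*(z)(\sigma_x\sigma_{x+z})(\eta_s)\dd s$. Under Assumption~\ref{ass},
\begin{equation}\label{e:GK}
D(t)=D_0+d(t)\,\fe\fe^T,\qquad d(t)=\frac{c^2}t\sum_x\E_{\nu_\rho}[I_0(t)I_x(t)],
\end{equation}
and the series converges absolutely for each $t$.

\subsection{Roadmap}

This subsection only motivates the definitions that follow. We want a function $U(h)$ such that
$LU(h)$ cancels the current $Q[\theta_*](h)$, up to a multiple of $\sigma(\partial h)$. Let $g$ be
a Green function truncated to an annulus. In the moving frame, $LQ[g](h)$ has three main terms.
\begin{itemize}
\item A quadratic term, which moves the kernel of the current from the inner boundary of the
annulus to the outer one.
\item A linear term, proportional to $g(0)\sigma(\partial h)$. This is the contribution of the
annulus to the diffusivity.
\item A cubic term $Q[\theta_*](h\ell)$, where $\ell(x)=2c\sum_y\partial g(y-x)\sigma_y$.
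\end{itemize}
The cubic term is again the current, now tested against $h\ell$. Since $\ell(x)$ only involves
sites far from $x$, the corrector already built on smaller scales can treat $h\ell$ as a
deterministic test function. This suggests the recursion
\[
U_{j+1}(h)=U_j\big(h(1+\ell_j)\big)+Q[g_j](h).
\]
We use about $M$ annuli, the $j$-th one lying between the radii $R_j$ and $R_{j+1}$. Each creates
an error whose squared $H^{-1}$ norm is at most a power of $\log M$. The later factors $1+\ell_i$
multiply this by at most $M/j$, and the errors of different annuli are almost orthogonal. The total
is thus $M^{1+o(1)}$, which is small compared with the diffusivity
$M^{4/3}\asymp(\log\tau)^{2/3}$.

\section{The fluctuation-dissipation relation}\label{s:FD}

\subsection{The corrector: definition and properties}

For $m\le j\le M$ let
\[
D_j=d^{\lim}(2j^2)^{2/3},\qquad\eps_j=\sqrt{d_\perp/D_j},\qquad A_j=\Lambda^2R_j,\qquad
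B_j=R_{j+1}/\Lambda^2 .
\]
Then $\eps_j\le1$, $\eps_j^{-1}\preceq1$ and $\log(B_j/A_j)=2j+1-m$. For $m\le j<M$ define
\begin{equation}\label{e:gj}
g_j(y)=\frac{G_{A_j,B_j}(y\cdot\fe,\ y\cdot\ff/\eps_j)}{\sqrt{D_jd_\perp}},\qquad
d_j=4c^2g_j(0),\qquad\hat D_{j+1}=\sum_{i=m}^jd_i ,
\end{equation}
with $\hat D_m=0$. The function $g_j$ is even, and by Lemma~\ref{l:flow}(a),
\begin{equation}\label{e:geq}
\big(D_j\partial^2+d_\perp(\ff\cdot\nabla)^2\big)g_j
=\vartheta_{B_j,\eps_jB_j}-\vartheta_{A_j,\eps_jA_j}.
\end{equation}
It is constant on the disc of radius $\Lambda R_j$ and vanishes outside the disc of radius
$R_{j+1}/\Lambda$. We have $|g_j|\preceq1$ and $|\nabla^kg_j(y)|\preceq|y|^{-k}$ for $1\le k\le3$.
Therefore the functions $\fg_{j,k}(u)=\sup_{|y-u|\le l_0}|\nabla^kg_j(y)|$ satisfy, on $\Z^2$ and
on all its translates,
\begin{equation}\label{e:table}
\begin{gathered}
|\fg_{j,0}|_{\ell^1}\preceq(R_{j+1}/\Lambda)^2,\qquad
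|\fg_{j,0}|_{\ell^2}+|\fg_{j,1}|_{\ell^1}\preceq R_{j+1}/\Lambda,\qquad
|\fg_{j,1}|_{\ell^2}\preceq1,\\
|\fg_{j,2}|_{\ell^2}+|\fg_{j,3}|_{\ell^1}\preceq(\Lambda R_j)^{-1},\qquad
|\fg_{j,3}|_{\ell^2}\preceq(\Lambda R_j)^{-2}.
\end{gathered}
\end{equation}

\begin{definition}
Let $k_j=2c\,\partial g_j$. For $h\in\cS(\R^2)$ and $x\in\R^2$, set
\[
\ell_j(x)=\sum_{y\in\Z^2}k_j(y-x)\sigma_y,\qquad
\Pi_j(x)=\prod_{i=j}^{M-1}\big(1+\ell_i(x)\big),\qquad h_j=h\,\Pi_j .
\]
The \emph{corrector} is $U(h)=\sum_{j=m}^{M-1}Q[g_j](h_{j+1})$.
\end{definition}

The variable $\ell_j(x)$ depends only on the sites $y$ with
$\Lambda R_j\le|y-x|\le R_{j+1}/\Lambda$. So the factors of $\Pi_j(x)$ are independent, and
$h_j(x)$ depends on no site at distance less than $\Lambda R_j$ from $x$. Note that $h_M=h$ and
$h_j-h_{j+1}=h_{j+1}\ell_j$. The corrector is linear in $h$ and has degree at most $M$. We measure
test functions by
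\[
[h](x)=\max_{0\le k\le2}\ \sup_{|y-x|\le R}R^k|\nabla^kh(y)|,\qquad
\tn h^2=\sum_{x\in\Z^2}[h](x)^2 .
\]
The following proposition is the core of the paper.

\begin{proposition}[Fluctuation-dissipation relation]\label{p:FD}
For all large $\tau$ and all $h\in\cS(\R^2)$,
\[
\Big\|LU(h)-U(v\cdot\nabla h)+Q[\theta_*](h)+\frac{\hat D_M}{2c}\,\sigma(\partial h)\Big\|_{-1}^2
\lesssim m^2M\,\tn h^2 .
\]
\end{proposition}

We first record the basic properties of the construction.

\begin{lemma}\label{l:basic}
For all admissible $j$, all $|y-x|\le R$ and $0\le k\le2$,
\begin{gather}
|\hat D_j-D_j|\lesssim m\,j^{1/3},\label{e:Dhat}\\
\int k_j^2\le\frac1j,\qquad\|\ell_j(x)\|^2\le\frac1j,\qquad
\|h_j(x)\|^2\le\frac Mj\,h(x)^2,\label{e:amp}\\
\|\nabla^kh_j(y)\|\preceq R_j^{-k}\,[h](x).\label{e:der}
\end{gather}
Moreover, for $b=\{y,y'\}\in\B$,
\begin{equation}\label{e:U}
\|U(h)\|\preceq R\,\tn h,\qquad\|\nabla^bU(h)\|\preceq[h](y).
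\end{equation}
\end{lemma}

\begin{proof}
The value of $d^{\lim}$ gives $D_j^{3/2}=3c^2j^2/(\pi\sqrt{d_\perp})$. Hence
\[
d_j=\frac{2c^2(2j+1-m)}{\pi\sqrt{D_jd_\perp}}=\frac{4D_j}{3j}\Big(1-\frac{m-1}{2j}\Big)
=D_{j+1}-D_j+O(mj^{-2/3}).
\]
Summing over $j$ and using $D_m\lesssim m^{4/3}$ gives~\eqref{e:Dhat}.

Since $G_{A_j,B_j}$ is radial, each direction carries half of its energy. So
Lemma~\ref{l:flow}(a) and a change of variables give
\begin{equation}\label{e:half}
\int k_j^2\le\frac12\,\frac{d_j}{D_j}\le\frac2{3j}.
\end{equation}
The quantity $\|\ell_j(x)\|^2$ is a Riemann sum for this integral, with error
$\lesssim|\fg_{j,1}|_{\ell^2}|\fg_{j,2}|_{\ell^2}\preceq\Lambda^{-1}$. So it is at most $1/j$. By
independence, $\|\Pi_j(x)\|^2\le\prod_{i=j}^{M-1}(1+1/i)=M/j$. This proves~\eqref{e:amp}.
By~\eqref{e:table}, $\|\nabla^k\ell_i(y)\|\preceq R_i^{-k}$, and~\eqref{e:der} follows from the
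product rule and independence.

For a set of sites $A$, write $\psi^A(x)=\sum_{x'\notin A}g_j(x'-x)\sigma_{x'}$. Then
$Q[g_j](h_{j+1})=\sum_x\sigma_x\,h_{j+1}(x)\psi^{\{x\}}(x)$, and the first bound
in~\eqref{e:U} follows from Lemma~\ref{l:Hm}(a). For the second, consider first the terms with
$x\notin b$. The exchange changes at most one of the factors $\psi^{\{x\}}(x)$ and $1+\ell_i(x)$,
$i>j$. Hence
\[
\big\|\nabla^b\big(h_{j+1}(x)\psi^{\{x\}}(x)\big)\big\|\preceq[h](y)
\Big(\fg_{j,1}(y-x)+|\fg_{j,0}|_{\ell^2}\sum_{i>j}\fg_{i,2}(y-x)\Big).
\]
By~\eqref{e:table} and Lemma~\ref{l:Hm}(a), these terms contribute $\preceq[h](y)$. The exchange
does not change $\sigma_y\sigma_{y'}$, $h_{j+1}(y)$ or $h_{j+1}(y')$. So the two terms with
$x\in b$ contribute
\[
(\sigma_{y'}-\sigma_y)\big(h_{j+1}(y)\psi^b(y)-h_{j+1}(y')\psi^b(y')\big),
\]
whose norm is
$\preceq[h](y)\big(R_{j+1}^{-1}|\fg_{j,0}|_{\ell^2}+|\fg_{j,1}|_{\ell^2}\big)\preceq[h](y)$.
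\end{proof}

\subsection{The action of the generator on one annulus}

Call $V$ \emph{negligible} if $\|V\|_{-1}\preceq\Lambda^{-1}\tn h$, and write $V\simeq V'$ if
$V-V'$ is negligible. A sum of $M^{O(1)}$ negligible terms is negligible. Let
$\tilde\partial=\lambda^{-1}\sum_za(z)\nabla_z$, which is a discrete version of $\partial$.

\begin{lemma}\label{l:step}
For $m\le j<M$,
\begin{multline}\label{e:step}
LQ[g_j](h_{j+1})-Q[g_j](\Pi_{j+1}\,v\cdot\nabla h)\\
\simeq Q[\Delta_{D_0}g_j](h_{j+1})+Q[\theta_*](h_{j+1}\ell_j)
-\frac{d_j}{2c}\,\sigma(\tilde\partial h_{j+1}),
\end{multline}
and
\begin{equation}\label{e:lap}
\sigma\big(\tilde\partial(h_{j+1}\ell_j)\big)\simeq-2c\,Q[\partial^2g_j](h_{j+1}).
\end{equation}
\end{lemma}

\begin{proof}
Write $g=g_j$, $\fg_k=\fg_{j,k}$, $\sh=h_{j+1}$ and $\psi(x)=\sum_yg(y-x)\sigma_y$. Let
\[
P(x)=\sum_{u\ne0}g(u)\sigma_x\sigma_{x+u}=\sigma_x\psi(x)-g(0)(1+\kappa\sigma_x).
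\]
By the Leibniz rule,
\begin{equation}\label{e:leib}
LQ[g](\sh)=\sum_x\sh(x)\,LP(x)+Q[g](h\,L\Pi_{j+1}).
\end{equation}

\smallskip\noindent\emph{Step 1. An exact formula.}
Since $g$ is constant near the origin, no exchange changes both $\sigma_x$ and $\psi(x)$. Hence
\[
LP(x)=\big(\psi(x)-\kappa g(0)\big)L\sigma_x+\sigma_xL\psi(x).
\]
The identity~\eqref{e:Llin} holds configuration by configuration. We may therefore apply it to
$f=\sh\,(\psi-\kappa g(0))$, as well as to $f=g(\cdot-x)$. We then separate the terms in which two
sites coincide. None arises from $\sigma_xL\psi(x)$, again because $g$ is constant near the origin.
Those arising from $\sigma(\mathsf Lf)$ add up to
$g(0)\sum_x\mathsf L\sh(x)(\sigma_x^2-\kappa\sigma_x)=g(0)\sum_x\mathsf L\sh(x)=0$. For the others
we use
\[
\sigma_x\sigma_{x+z}(\sigma_x+\sigma_{x+z}-\kappa)=\sigma_x+\sigma_{x+z}+\kappa\sigma_x\sigma_{x+z}.
\]
The result is
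\begin{equation}\label{e:exact}
\begin{aligned}
\sum_x\sh(x)LP(x)={}&\sum_x\sum_{u\ne0}K_2(x,u)\,\sigma_x\sigma_{x+u}
-\sqrt\chi\sum_{x,z}\sum_{u\ne0,z}a(z)K_3(x,u,z)\,\sigma_x\sigma_{x+z}\sigma_{x+u}\\
&-\sqrt\chi\,g(0)\sum_{x,z}a(z)\nabla_z\sh(x)
\big(\sigma_x+\sigma_{x+z}+\kappa\sigma_x\sigma_{x+z}\big),
\end{aligned}
\end{equation}
where, since $g$ is even,
\begin{align*}
K_2(x,u)&=\sum_zp(z)\Big\{\nabla_z\sh(x)\,g(u-z)+\sh(x)\big(g(u+z)+g(u-z)-2g(u)\big)\Big\},\\
K_3(x,u,z)&=\nabla_z\sh(x)\,g(u-z)+\big(\sh(x)+\sh(x+u)\big)\big(g(u-z)-g(u)\big).
\end{align*}

\smallskip\noindent\emph{Step 2. Taylor expansion.}
These coefficients vanish unless $|u|\le R_{j+1}/\Lambda+l_0$, and they depend on no site within
distance $R_{j+1}$ of $x$. So Lemma~\ref{l:Hm} applies to them. By Taylor's formula
and~\eqref{e:der},
\begin{align*}
\big\|K_2(x,u)-g(u)\,v\cdot\nabla\sh(x)-\sh(x)\Delta_{D_0}g(u)\big\|
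&\preceq[h](x)\big(R_{j+1}^{-2}\fg_0+R_{j+1}^{-1}\fg_1+\fg_3\big)(u),\\
\big\|K_3(x,u,z)+2(z\cdot\fe)\,\sh(x)\,\partial g(u)\big\|
&\preceq[h](x)\big(R_{j+1}^{-1}\fg_0+\Lambda^{-1}\fg_1+\fg_2\big)(u).
\end{align*}
The second line is for $z$ in the support of $a$, and uses Assumption~\ref{ass}.
By~\eqref{e:table}, the first function of $u$ on the right has $\ell^1$ norm
$\preceq\Lambda^{-1}$, and the second has $\ell^2$ norm $\preceq\Lambda^{-1}$. So both remainders
are negligible, by Lemma~\ref{l:Hm}(b) and (c) respectively. The term of~\eqref{e:exact} containing
$\kappa$ is negligible by Lemma~\ref{l:Hm}(b), since
$\|\nabla_z\sh(x)\|\preceq R_{j+1}^{-1}[h](x)$. As $a$ is odd, the linear term equals
$-2c\,g(0)\,\sigma(\tilde\partial\sh)$ exactly. Thus
\[
\sum_x\sh(x)LP(x)\simeq Q[g](v\cdot\nabla\sh)+Q[\Delta_{D_0}g](\sh)+Q[\theta_*](\sh\ell_j)
-\frac{d_j}{2c}\sigma(\tilde\partial\sh).
\]

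\smallskip\noindent\emph{Step 3. The outer factors.}
In view of~\eqref{e:leib}, to prove~\eqref{e:step} it remains to show that
$Q[g](h\,(L+v\cdot\nabla)\Pi_{j+1})$ is negligible. By the Leibniz rule, this is the sum over $i>j$
of
\[
\sum_xh(x)\,P(x)\,\Pi^{(i)}(x)\,(L+v\cdot\nabla)\ell_i(x),
\]
where $\Pi^{(i)}$ is $\Pi_{j+1}$ without its factor $1+\ell_i$. By~\eqref{e:Llin},
\[
(L+v\cdot\nabla)\ell_i(x)=\sum_y(\mathsf Lk_i-v\cdot\nabla k_i)(y-x)\,\sigma_y
-\sqrt\chi\sum_{y,z}a(z)\nabla_zk_i(y-x)\,\sigma_y\sigma_{y+z}.
\]
This is independent of $P(x)$ and $\Pi^{(i)}(x)$. For the linear part we apply
Lemma~\ref{l:Hm}(b) to the pair of sites in $P(x)$. We get a bound
$\preceq|\fg_{j,0}|_{\ell^1}|\fg_{i,3}|_{\ell^2}\tn h$. For the quadratic part we apply
Lemma~\ref{l:Hm}(c) to the pair $(y,y+z)$, with $x$ as third site. We get a bound
$\preceq|\fg_{j,0}|_{\ell^2}|\fg_{i,2}|_{\ell^2}\tn h$. Since $i\ge j+1$, both parts are negligible
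by~\eqref{e:table}.

\smallskip\noindent\emph{Step 4. Proof of~\eqref{e:lap}.}
Since $\sum_za(z)=0$, the left-hand side equals
\[
\sum_{x,u}\sigma_x\sigma_{x+u}\,\lambda^{-1}\sum_za(z)\,\sh(x+z)\,k_j(u-z).
\]
The coefficient of $\sigma_x\sigma_{x+u}$ differs from $-\sh(x)\,\partial k_j(u)$ by a term of norm
$\preceq[h](x)(R_{j+1}^{-1}\fg_1+\fg_3)(u)$. This is negligible, as in Step 2.
\end{proof}

\subsection{Summation over the annuli (proof of Proposition~\ref{p:FD})}

\noindent\emph{Step 1. The running diffusivity.}
Since $h_{j+1}=h+\sum_{i>j}h_{i+1}\ell_i$, we have
\[
\sum_jh_{j+1}\ell_j=h_m-h,\qquad\sum_jd_jh_{j+1}=\hat D_Mh+\sum_j\hat D_j\,h_{j+1}\ell_j ,
\]
where all sums are over $m\le j<M$. Also $\sigma(\tilde\partial h)\simeq\sigma(\partial h)$, since
the difference has $H^{-1}$ norm $\lesssim\sqrt\tau R^{-2}\tn h$. Let $E$ be the function whose
norm appears in the proposition. Summing~\eqref{e:step} over $j$ and using~\eqref{e:lap}, we get
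\begin{equation}\label{e:sum}
E\simeq Q[\theta_*](h_m)+\sum_jQ[q_j](h_{j+1}),\qquad q_j=\Delta_{D_0}g_j+\hat D_j\partial^2g_j .
\end{equation}
Thus the diffusivity $\hat D_j$ produced by the smaller annuli acts on $g_j$, as anticipated
in~\eqref{e:geq}.

\smallskip\noindent\emph{Step 2. Telescoping.}
By~\eqref{e:geq},
\[
q_j=\vartheta_{B_j,\eps_jB_j}-\vartheta_{A_j,\eps_jA_j}+\nabla\cdot(\beta_j\,\partial g_j),\qquad
\beta_j=(\fe^TD_0\fe+\hat D_j-D_j)\,\fe+2(\fe^TD_0\ff)\,\ff .
\]
By~\eqref{e:Dhat} and~\eqref{e:amp}, $\int|\beta_j\,\partial g_j|^2\lesssim m^2j^{-1/3}$. Using
Lemma~\ref{l:flow}(b) and then (a), we join $\vartheta_{A_j,\eps_jA_j}$ to $\vartheta_{A_j}$ and
then to $\vartheta_{R_j}$. In the same way we join $\vartheta_{B_j,\eps_jB_j}$ to $\vartheta_{B_j}$
and then to $\vartheta_{R_{j+1}}$. The energy needed is $O(1+\log\Lambda)=O(m)$. Put
$\theta_j=\overline{\vartheta_{R_j}}$. By~\eqref{e:disc},
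\begin{equation}\label{e:flows}
\overline{q_j}=\theta_{j+1}-\theta_j+\dv\Theta_j,\qquad\theta_j-\theta_{j+1}=\dv\Theta_j',
\end{equation}
where $\Theta_j$ has energy $\lesssim m+m^2j^{-1/3}$ and $\Theta_j'$ has energy $\lesssim j$. Both
flows are supported in $\{R_j/2\le|u|\le3R_{j+1}\}$. Each edge meets at most two of these annuli.

We have $|q_j-\overline{q_j}|\preceq\fg_{j,3}$. By Lemma~\ref{l:Hm}(b), we may therefore replace
$q_j$ by $\overline{q_j}$ in~\eqref{e:sum}. Summation by parts in $j$ then gives
\[
E\simeq\underbrace{Q[\theta_*-\theta_m](h_m)}_{E_1}+\underbrace{Q[\theta_M](h)}_{E_2}
+\underbrace{\sum_jQ[\dv\Theta_j](h_{j+1})}_{E_3}
+\underbrace{\sum_jQ[\theta_j](h_{j+1}\ell_j)}_{E_4}.
\]

\smallskip\noindent\emph{Step 3. The terms $E_1$, $E_2$, $E_3$.}
If $\Theta$ avoids the origin, then by~\eqref{e:div},
\[
Q[\dv\Theta](\sh)=\sum_{x,b}\sigma_x(\sigma_{b^+}-\sigma_{b^-})\,\Theta(b-x)\,\sh(x).
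\]
In each use of this formula below, every site on which $\sh(x)$ depends is farther from $b$ than
$x$ is. So Lemma~\ref{l:Hm}(d) applies.

The function $\theta_*-\overline{\vartheta_{10}}$ does not depend on $\tau$, has mass zero, and has
finite support in $\Z^2\setminus\{0\}$. So it is the divergence of a fixed flow avoiding the origin.
With Lemma~\ref{l:flow}(a), we see that $\theta_*-\theta_m$ is the divergence of a flow of energy
$O(m^2)$, supported in $\{0<|u|\le3R_m\}$. By~\eqref{e:amp},
\[
\|E_1\|_{-1}^2\lesssim m^2\,\frac Mm\,\tn h^2 .
\]
Next let $\theta_\infty=\overline{\vartheta_{\sqrt\tau}}$. By Lemma~\ref{l:flow}(a)
and~\eqref{e:scales}, $\theta_M-\theta_\infty$ is the divergence of a flow of energy $O(mM)$ that
avoids the origin. Also
$\|Q[\theta_\infty](h)\|_{-1}^2\le2\tau|\theta_\infty|_{\ell^2}^2|h|_{\ell^2}^2\lesssim\tn h^2$.
Hence
\[
\|E_2\|_{-1}^2\lesssim mM\,\tn h^2 .
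\]
For $E_3$ we apply Lemma~\ref{l:Hm}(d) once, with $H(x,b)=\sum_j\Theta_j(b-x)h_{j+1}(x)$. At most
two terms of this sum are nonzero, so
\[
\|E_3\|_{-1}^2\lesssim\sum_j\big(m+m^2j^{-1/3}\big)\frac Mj\,\tn h^2\lesssim m^2M\,\tn h^2 .
\]

\smallskip\noindent\emph{Step 4. The term $E_4$.}
Write $\theta_j=\theta_{j+1}+\dv\Theta_j'$. The kernel $k_j$ vanishes on the supports of $\theta_j$
and $\theta_{j+1}$. Apply Lemma~\ref{l:Hm}(b) to the pair formed by $x$ and the site in
$\ell_j(x)$. This gives
\[
\|Q[\theta_{j+1}](h_{j+1}\ell_j)\|_{-1}\preceq|\fg_{j,1}|_{\ell^1}|\theta_{j+1}|_{\ell^2}\tn h
\preceq\Lambda^{-1}\tn h ,
\]
so this part is negligible.

The flow $\Theta_j'$ crosses the support of $k_j$, so we must separate coinciding sites. Fix $x$,
write $k=k_j(\cdot-x)$ and $\Theta=\Theta_j'(\cdot-x)$, and let $\ell_j^b(x)$ be $\ell_j(x)$
without the two terms indexed by $b^\pm$. Then
\begin{align*}
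\ell_j(x)\sum_b\Theta(b)(\sigma_{b^+}-\sigma_{b^-})
={}&\sum_b\Theta(b)(\sigma_{b^+}-\sigma_{b^-})\,\ell_j^b(x)
+\sum_b\Theta(b)\big(k(b^+)\sigma_{b^+}^2-k(b^-)\sigma_{b^-}^2\big)\\
&+\sum_b\Theta(b)\big(k(b^-)-k(b^+)\big)\sigma_{b^+}\sigma_{b^-}.
\end{align*}
By~\eqref{e:div}, the second sum on the right equals
$\sum_y(\theta_j-\theta_{j+1})(y-x)\,k(y)\,\sigma_y^2=0$. Now multiply by $\sigma_xh_{j+1}(x)$ and
sum over $x$. The third sum gives a negligible term by Lemma~\ref{l:Hm}(c), because
$|\nabla k_j|\preceq\Lambda^{-2}$ and $\Theta_j'$ has energy $\preceq1$. To the first sum we apply
Lemma~\ref{l:Hm}(d), with
\[
H(x,b)=\sum_j\Theta_j'(b-x)\,\ell_j^b(x)\,h_{j+1}(x).
\]
Its hypothesis holds: in each monomial, only the site coming from $\ell_j^b(x)$ can be as close to
$b$ as $x$ is. By independence and~\eqref{e:amp},
\[
\|E_4\|_{-1}^2\lesssim\sum_jj\cdot\frac1j\cdot\frac Mj\,\tn h^2\lesssim mM\,\tn h^2 .
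\]
The four bounds together prove Proposition~\ref{p:FD}.\qed

\section{The superdiffusive invariance principle}\label{s:IP}

\subsection{Dynkin martingales and additive functionals}

Let $F_s$ be a local function, or an absolutely convergent sum of local functions of bounded range,
depending smoothly on $s$. Then
\[
\cM_t(F)=F_t(\eta_t)-F_0(\eta_0)-\int_0^t(\partial_s+L)F_s(\eta_s)\dd s
\]
is a martingale with predictable bracket $\int_0^t\Gamma(F_s)(\eta_s)\dd s$, where
\[
\Gamma(F)=\sum_{x,z}r(z)\,\eta(x)(1-\eta(x+z))\,\big(\nabla^{\{x,x+z\}}F\big)^2,\qquad
\nu_\rho(\Gamma(F))=2\cE(F).
\]
Its jumps satisfy
\begin{equation}\label{e:jumps}
\E_{\nu_\rho}\sum_{s\le t}|\cM_s(F)-\cM_{s-}(F)|^4\lesssim
t\,\sup_{s\le t}\sum_{b\in\B}\|\nabla^bF_s\|_{L^4}^4 .
\end{equation}
The next lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{l:ito}
If each $F_s$ has degree at most $2$, then
\begin{equation}\label{e:M4}
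\E_{\nu_\rho}\sup_{s\le t}|\cM_s(F)|^4\lesssim
\sup_{s\le t}\Big(t^2\cE(F_s)^2+t\sum_{b\in\B}\|\nabla^bF_s\|^4\Big).
\end{equation}
Let $s\mapsto V_s$ be an $L^2$-continuous family of polynomials of degree at most $n$, and let
$t\le T\tau$. Suppose that $q=2$, or that $q=4$ and $n=2$. Then, with a constant depending on $T$
but not on $n$,
\begin{equation}\label{e:ito}
\E_{\nu_\rho}\sup_{s\le t}\Big|\int_0^sV_u(\eta_u)\dd u\Big|^q\lesssim
t^{q/2}\sup_{s\le t}\|V_s\|_{-1}^q .
\end{equation}
\end{lemma}

\subsection{The corrected field}

Fix $\vphi\in\cS(\R^2)$ and $T>0$, and let
\[
f_s(x)=f_s^\vphi(x)=(\det\Sigma^\tau)^{-1/2}\vphi\big((\Sigma^\tau)^{-1}(x-sv)\big).
\]
Thus $Y^\tau_t(\vphi)=\sigma(f_{\tau t})(\eta_{\tau t})$ and $\partial_sf_s=-v\cdot\nabla f_s$.
Since $R\le\sqrt\tau$ and $\det\Sigma^\tau\ge\tau$, we have, uniformly in $s$ and for $k\le3$,
\begin{equation}\label{e:f}
\tn{\nabla^kf_s}\lesssim\tau^{-k/2},\qquad\tn{\partial f_s}^2\lesssim\tau^{-1}M^{-4/3},\qquad
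\sum_x[\nabla f_s](x)^4\lesssim\tau^{-3}.
\end{equation}
Define the corrected field $\Psi_s=\sigma(f_s)-c\,U(\partial f_s)$. By~\eqref{e:U}
and~\eqref{e:scales},
\begin{equation}\label{e:small}
\|U(\partial f_s)\|\preceq e^{-mM}.
\end{equation}

\begin{proposition}\label{p:mart}
We have
\begin{equation}\label{e:drift}
(\partial_s+L)\Psi_s=\tau^{-1}\sigma(f_s^{\cA\vphi})+E_s,\qquad
\sup_s\tau\|E_s\|_{-1}^2\longrightarrow0 .
\end{equation}
Moreover, for each $t$, the bracket of $\cM(\Psi)$ at time $\tau t$ converges in
$L^2(\bP_{\nu_\rho})$ to $t\int\nabla\vphi\cdot D^{\lim}\nabla\vphi$. The largest jump of
$\cM(\Psi)$ before time $\tau t$ tends to $0$ in $L^4(\bP_{\nu_\rho})$.
\end{proposition}

\begin{proof}
By~\eqref{e:Llin}, Taylor's formula, Lemma~\ref{l:Hm}(b) and~\eqref{e:f},
\begin{equation}\label{e:bare}
\big\|(\partial_s+L)\sigma(f_s)-\tfrac12\sigma(\Delta_{D_0}f_s)
+c\,Q[\theta_*](\partial f_s)\big\|_{-1}\preceq\tau^{-1}.
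\end{equation}
Apply Proposition~\ref{p:FD} with $h=\partial f_s$. The two currents cancel, and we obtain
\[
\tau\,\big\|(\partial_s+L)\Psi_s-\tfrac12\sigma(\Delta_{D_0}f_s+\hat D_M\partial^2f_s)\big\|_{-1}^2
\lesssim m^2M^{-1/3}\longrightarrow0 .
\]
By~\eqref{e:Dhat} and~\eqref{e:scales},
$\tau(\Sigma^\tau)^{-1}(D_0+\hat D_M\fe\fe^T)(\Sigma^\tau)^{-1}\to D^{\lim}$. So the linear term
differs from $\tau^{-1}\sigma(f_s^{\cA\vphi})$ by $o(\tau^{-1})$ in $L^2$, hence by
$o(\tau^{-1/2})$ in $H^{-1}$. This proves~\eqref{e:drift}.

The mean of the bracket at time $\tau t$ is
\[
\mathcal B:=2\int_0^{\tau t}\cE(\Psi_s)\dd s
=\|\Psi_{\tau t}\|^2-\|\Psi_0\|^2-2\int_0^{\tau t}\langle\Psi_s,(\partial_s+L)\Psi_s\rangle\dd s .
\]
By~\eqref{e:small} and convergence of Riemann sums, $\|\Psi_s\|^2\to\int\vphi^2$ and
$\langle\Psi_s,\sigma(f_s^{\cA\vphi})\rangle\to\int\vphi\,\cA\vphi$, uniformly in $s$.
By~\eqref{e:drift}, $|\langle\Psi_s,E_s\rangle|\le o(1)\,(\tau^{-1}+\cE(\Psi_s))$. Hence
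$\mathcal B=-2t\int\vphi\,\cA\vphi+o(1)(1+\mathcal B)$, and $\mathcal B$ has the required limit.

Finally, $\Psi_s$ has degree at most $M$. So~\eqref{e:bonami}, \eqref{e:U} and~\eqref{e:f} give
\[
\sum_{b\in\B}\|\nabla^b\Psi_s\|_{L^4}^4\le C^M\tau^{-3}.
\]
With~\eqref{e:jumps}, this proves the claim about the jumps. The summand of $\Gamma(\Psi_s)$
indexed by $x$ depends only on sites within distance $3R$ of $x$. Therefore
\[
\mathrm{Var}_{\nu_\rho}\big(\tau\,\Gamma(\Psi_s)\big)\lesssim\tau^2R^2\,C^M\tau^{-3}
\le C^Me^{-2mM}\longrightarrow0 .
\]
By stationarity, the variance of the bracket tends to $0$ as well.
\end{proof}

\subsection{Tightness}

By~\eqref{e:drift},
\begin{equation}\label{e:dec}
Y^\tau_t(\vphi)=Y^\tau_0(\vphi)+\int_0^tY^\tau_s(\cA\vphi)\dd s+\cM_{\tau t}(\Psi)+\cR_t,
\end{equation}
where
\[
\cR_t=c\,U(\partial f_{\tau t})(\eta_{\tau t})-c\,U(\partial f_0)(\eta_0)
+\int_0^{\tau t}E_s(\eta_s)\dd s .
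\]
To obtain~\eqref{e:quenched} at no extra cost, we allow initial laws $\nu^\tau\le K\nu_\rho$, where
$K$ does not depend on $\tau$.

\begin{proposition}\label{p:tight}
Under $\bP_{\nu^\tau}$, the process $(\cM_{\tau t}(\Psi))_{t\ge0}$ is a martingale, bounded in
$L^2$ for each $t$, and it converges in law to a Brownian motion of variance
$\int\nabla\vphi\cdot D^{\lim}\nabla\vphi$. Moreover $\sup_{t\le T}|\cR_t|\to0$ in probability.
Consequently $Y^\tau(\vphi)$ is tight in $D(\R_+,\R)$ and its limit points are continuous.
\end{proposition}

\begin{proof}
The density of $\bP_{\nu^\tau}$ with respect to $\bP_{\nu_\rho}$ is a function of $\eta_0$ bounded
by $K$. So martingales, their brackets and all our moment bounds carry over. Square-integrable
martingales whose predictable brackets are continuous and converge in probability to $\alpha t$,
and whose largest jump on each bounded interval tends to $0$ in $L^2$, converge in law to a
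Brownian motion of variance $\alpha$~\cite[Theorem 7.1.4]{EK}. The first claim thus follows from
Proposition~\ref{p:mart}. The integral in~\eqref{e:dec} is tight in $C(\R_+,\R)$, because its
integrand is bounded in $L^2$.

It remains to bound $\cR$, and we may do so under $\bP_{\nu_\rho}$. Let $\delta=e^{-M}$.
By~\eqref{e:ito} with $q=2$ and~\eqref{e:drift}, the integral of $E_s$ tends to $0$ uniformly on
$[0,T]$. By~\eqref{e:small}, the second moment of
$\max_{k\delta\le T}|U(\partial f_{\tau k\delta})(\eta_{\tau k\delta})|$ is
$\preceq\delta^{-1}e^{-2mM}$. Hence $\max_{k\delta\le T}|\cR_{k\delta}|\to0$ in probability.

We now control the oscillation between grid points. The integral and the martingale
in~\eqref{e:dec} are tight with continuous limits, so it suffices to treat $Y^\tau(\vphi)$ itself.
We use Dynkin's formula for the uncorrected field $\sigma(f_s)$. Its drift has degree at most $2$,
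and by~\eqref{e:bare} and Lemma~\ref{l:Hm}(b),
$\|(\partial_s+L)\sigma(f_s)\|_{-1}^2\preceq\tau^{-1}$. Also $\cE(\sigma(f_s))\lesssim\tau^{-1}$
and $\sum_b\|\nabla^b\sigma(f_s)\|^4\lesssim\tau^{-3}$. Lemma~\ref{l:ito} with $q=4$, applied on a
time interval of length $\tau\delta$, gives
\[
\E_{\nu_\rho}\sup_{k\delta\le t\le(k+1)\delta}|Y^\tau_t(\vphi)-Y^\tau_{k\delta}(\vphi)|^4
\preceq\delta^2+\delta\tau^{-2}\preceq\delta^2 .
\]
The sum of these bounds over $k\le T/\delta$ is $\preceq e^{-M}$, which tends to $0$.
\end{proof}

\subsection{The invariance principle (proof of Theorem~\ref{th:main})}

We use two classical facts. By Mitoma's theorem~\cite{Mit}, a sequence of processes in
$D(\R_+,\cS'(\R^2))$ is tight, and has a weakly convergent subsequence, if its pairing with each
$\vphi\in\cS(\R^2)$ is tight in $D(\R_+,\R)$. By Holley and Stroock~\cite{HS}, $\bP^{\lim}_\pi$ is
the only law of a continuous process $Y$ such that $Y_0\sim\pi$ and, for each $\vphi$,
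\[
N_t(\vphi)=Y_t(\vphi)-Y_0(\vphi)-\int_0^tY_s(\cA\vphi)\dd s
\]
is a martingale in the filtration of $Y$ with bracket $t\int\nabla\vphi\cdot D^{\lim}\nabla\vphi$.

Let $\tau\to\infty$ along a sequence, and let $\nu^\tau\le K\nu_\rho$. By
Proposition~\ref{p:tight}, along a subsequence $Y^\tau$ converges under $\bP_{\nu^\tau}$ to a
continuous process $Y$. By~\eqref{e:dec}, $N(\vphi)$ is the limit in law, jointly with $Y$, of the
$L^2$-bounded martingales $\cM_{\tau\cdot}(\Psi)$. So it is a martingale in the filtration of $Y$.
It has the law of a Brownian motion with the required variance, and hence the required bracket.
Thus $Y$ has law $\bP^{\lim}_\pi$, where $\pi$ is the limit law of $Z^\tau_0[\eta]$ under
$\nu^\tau$. For $\nu^\tau=\nu_\rho$, the Lindeberg theorem gives $\pi=\mathbb P$. This proves the
first assertion.

Consider now the solution of~\eqref{e:she} started from $Z^\tau_0[\eta]$, with $\eta\sim\nu^\tau$.
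It satisfies~\eqref{e:dec} with $\cR=0$ and with a Brownian motion as martingale. Its second
moments are bounded on $[0,T]$, since $Y_t(\vphi)$ is the sum of
$Z^\tau_0[\eta](e^{t\cA}\vphi)$ and an independent Gaussian variable. So the same argument shows
that it converges to $\bP^{\lim}_\pi$ along the same subsequence. Let $\Delta_\tau(\eta)$ be the
difference inside the absolute value in~\eqref{e:quenched}. We have shown that
\begin{equation}\label{e:weak}
\int\Delta_\tau\dd\nu^\tau\longrightarrow0\qquad\text{whenever }\nu^\tau\le K\nu_\rho .
\end{equation}
If~\eqref{e:quenched} failed, there would be $\eps>0$ and, along a sequence, sets $\Omega_\tau$ of
the form $\{\Delta_\tau>0\}$ or $\{\Delta_\tau<0\}$ with
$|\int_{\Omega_\tau}\Delta_\tau\dd\nu_\rho|\ge\eps$. Then
$\nu_\rho(\Omega_\tau)\ge\eps/(2\|F\|_\infty)$, and $\nu^\tau=\nu_\rho(\,\cdot\mid\Omega_\tau)$
would contradict~\eqref{e:weak}.\qed

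\section{Large time behaviour of the second-class particle}\label{s:second}

\subsection{The central limit theorem (proof of Theorem~\ref{th:second})}

Let $\vphi_1,\vphi_2\in\cS(\R^2)$ and $\Phi(y)=\int\vphi_1(x)\vphi_2(x+y)\dd x$.
By~\eqref{e:2pt}, translation invariance and uniform convergence of Riemann sums,
\[
\E_{\nu_\rho}\big[Y^\tau_0(\vphi_1)Y^\tau_1(\vphi_2)\big]
=\E\,\Phi\big((\Sigma^\tau)^{-1}(X_\tau-\tau v)\big)+o(1).
\]
The two factors on the left are bounded in $L^4$ by~\eqref{e:bonami}. So, by
Theorem~\ref{th:main}, the left-hand side converges to $\int\vphi_1\,e^{\cA}\vphi_2$. This is the
integral of $\Phi$ against the centred Gaussian law with covariance $D^{\lim}$. The functions
$\Phi$ are dense in $C_0(\R^2)$ and the limit is a probability measure, so convergence in law
follows.\qed

\subsection{The diffusivity (proof of Theorem~\ref{th:diff})}

Fix a large $\tau$, and take $\vphi\in\cS(\R^2)$ with $\int\vphi^2=1$. Let
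$h(x)=\eps\,\vphi(\eps x)$, $W=Q[\theta_*](h)$ and $U=U(h)$. We let $\eps\to0$ with $\tau$ fixed.
Then $\tn h\to1$, $\tn{\nabla h}\to0$, and $\sum_yh(y)h(y+x)\to1$ boundedly in $x$.
By~\eqref{e:GK} and dominated convergence,
\[
d(\tau)=\lim_{\eps\to0}\frac{c^2}\tau\,\E_{\nu_\rho}\Big(\int_0^\tau W(\eta_s)\dd s\Big)^2 .
\]
Put $E=LU+W$. By Proposition~\ref{p:FD} and~\eqref{e:U}, for small $\eps$ we have
$\|E\|_{-1}\lesssim mM^{1/2}$ and $\|U\|^2\le\tau$. The part of $U$ of degree two is
$\sum_jQ[g_j](h)$, and $g_j=g_j(0)$ on the support of $\theta_*$. Hence
\[
\langle U,W\rangle=\sum_jg_j(0)\sum_{x,z}\theta_*(z)\,h(x)\big(h(x)+h(x+z)\big)
\longrightarrow\frac{\hat D_M}{2c^2}.
\]
Now $\cE(U)=\langle U,W\rangle-\langle U,E\rangle$ and
$|\langle U,E\rangle|\lesssim mM^{1/2}(1+\cE(U))^{1/2}$. Since $\hat D_M\asymp M^{4/3}$, it follows
that $2c^2\cE(U)=\hat D_M+O(mM^{7/6})$ for small $\eps$. Finally,
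\[
\int_0^\tau W(\eta_s)\dd s=\cM_\tau(U)+U(\eta_0)-U(\eta_\tau)+\int_0^\tau E(\eta_s)\dd s .
\]
The martingale has second moment $2\tau\cE(U)$. By~\eqref{e:ito}, the other terms have $L^2$ norm
$O(\sqrt\tau\,mM^{1/2})$. Using~\eqref{e:Dhat} and~\eqref{e:scales}, we conclude that
\[
d(\tau)=\hat D_M+O(mM^{7/6})
=d^{\lim}(\log\tau)^{2/3}+O\big((\log\tau)^{7/12}(\log\log\tau)^2\big).
\]
This proves Theorem~\ref{th:diff}.\qed

\appendix
\section{Proof of Lemma~\ref{l:ito}}\label{app}

Write $\cM=\cM(F)$. By the Burkholder-Davis-Gundy inequality,
$\E\sup_{s\le t}|\cM_s|^4\lesssim\E[\cM]_t^2$. The martingale $[\cM]-\langle\cM\rangle$ has second
moment equal to the left-hand side of~\eqref{e:jumps}. By stationarity, Minkowski's inequality
and~\eqref{e:bonami},
\[
\E\langle\cM\rangle_t^2\le t^2\sup_{s\le t}\|\Gamma(F_s)\|^2
\lesssim t^2\sup_{s\le t}\Big(\sum_{b\in\B}\|\nabla^bF_s\|_{L^4}^2\Big)^2
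\lesssim t^2\sup_{s\le t}\cE(F_s)^2 .
\]
Together with~\eqref{e:jumps} and~\eqref{e:bonami}, this gives~\eqref{e:M4}.

For~\eqref{e:ito}, let $G_s=(t^{-1}-S)^{-1}V_s$, which has degree at most $n$. The operator $S$ is
bounded on such polynomials, and~\eqref{e:bonami} holds for them. So by approximation we may assume
that $G_s$ is local and smooth in $s$. Since $t\le T\tau$,
\[
\|G_s\|^2+t\,\cE(G_s)=t\,\langle V_s,(t^{-1}-S)^{-1}V_s\rangle\le(1\vee T)\,t\,\|V_s\|_{-1}^2 .
\]
Under $\bP_{\nu_\rho}$, the process reversed from time $t$ is the stationary ASEP with rates
$r(-\,\cdot)$, whose generator is $2S-L$. Let $\cM^*$ be the Dynkin martingale of $G_{t-\cdot}$ for
this process. When the two Dynkin formulas are added, the boundary terms and the time derivatives
cancel. Hence
\[
\int_0^sV_u(\eta_u)\dd u=\frac1t\int_0^sG_u(\eta_u)\dd u
+\frac12\big(\cM_s(G)+\cM_t^*-\cM^*_{t-s}\big).
\]
The supremum over $s\le t$ of the first term on the right has $L^q$ norm at most
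$\sup_u\|G_u\|_{L^q}\lesssim\sup_u\|G_u\|$. For $q=2$ we bound the martingales by Doob's
inequality. For $q=4$ we use~\eqref{e:M4}, which also holds for the reversed process, together with
$\sum_b\|\nabla^bG_u\|^4\lesssim\|G_u\|^2\cE(G_u)$. In both cases the $q$-th moment of the
supremum is $\lesssim\sup_u(\|G_u\|^2+t\,\cE(G_u))^{q/2}$, which proves~\eqref{e:ito}.\qed

\begin{thebibliography}{CMOW25}
\bibitem[ABK24]{ABK} S.~Armstrong, A.~Bou-Rabee and T.~Kuusi. Superdiffusive central limit theorem
for a Brownian particle in a critically-correlated incompressible random drift. arXiv:2404.01115.
\bibitem[BS10]{BS} M.~Bal\'azs and T.~Sepp\"al\"ainen. Order of current variance and diffusivity
in the asymmetric simple exclusion process. \emph{Ann. of Math.} 171 (2010).
\bibitem[vBKS85]{vBKS} H.~van Beijeren, R.~Kutner and H.~Spohn. Excess noise for driven diffusive
systems. \emph{Phys. Rev. Lett.} 54 (1985).
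\bibitem[CKM26]{CKM} G.~Cannizzaro, T.~Klose and Q.~Moulard. Superdiffusive central limit theorem
for a class of driven diffusive systems at the critical dimension. arXiv:2601.05945.
\bibitem[CMT25]{CMT} G.~Cannizzaro, Q.~Moulard and F.~Toninelli. Superdiffusive central limit
theorem for the Stochastic Burgers Equation at the critical dimension. arXiv:2501.00344.
\bibitem[CLO01]{CLO} C.-C.~Chang, C.~Landim and S.~Olla. Equilibrium fluctuations of asymmetric
simple exclusion processes in dimension $d\ge3$. \emph{Probab. Theory Related Fields} 119 (2001).
\bibitem[CMOW25]{CMOW} G.~Chatzigeorgiou, P.~Morfe, F.~Otto and L.~Wang. The Gaussian free-field
as a stream function: asymptotics of effective diffusivity in infra-red cut-off.
\emph{Ann. Probab.} (2025). arXiv:2212.14244.
\bibitem[EK86]{EK} S.~Ethier and T.~Kurtz. \emph{Markov Processes: Characterization and
Convergence}. Wiley, 1986.
\bibitem[GJ14]{GJ} P.~Gon\c calves and M.~Jara. Nonlinear fluctuations of weakly asymmetric
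interacting particle systems. \emph{Arch. Ration. Mech. Anal.} 212 (2014).
\bibitem[GuJ13]{GuJ} M.~Gubinelli and M.~Jara. Regularization by noise and stochastic Burgers
equations. \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 1 (2013).
\bibitem[HS78]{HS} R.~Holley and D.~Stroock. Generalized Ornstein-Uhlenbeck processes and infinite
particle branching Brownian motions. \emph{Publ. Res. Inst. Math. Sci.} 14 (1978).
\bibitem[JM18]{JM} M.~Jara and O.~Menezes. Non-equilibrium fluctuations of interacting particle
systems. arXiv:1810.09526.
\bibitem[KLO12]{KLO} T.~Komorowski, C.~Landim and S.~Olla. \emph{Fluctuations in Markov
Processes}. Springer, 2012.
\bibitem[LOY96]{LOY} C.~Landim, S.~Olla and H.-T.~Yau. Some properties of the diffusion
coefficient for asymmetric simple exclusion processes. \emph{Ann. Probab.} 24 (1996).
\bibitem[LQSY04]{LQSY} C.~Landim, J.~Quastel, M.~Salmhofer and H.-T.~Yau. Superdiffusivity of
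asymmetric exclusion process in dimensions one and two. \emph{Comm. Math. Phys.} 244 (2004).
\bibitem[LY97]{LY} C.~Landim and H.-T.~Yau. Fluctuation-dissipation equation of asymmetric simple
exclusion processes. \emph{Probab. Theory Related Fields} 108 (1997).
\bibitem[Lig85]{Lig} T.~Liggett. \emph{Interacting Particle Systems}. Springer, 1985.
\bibitem[Mit83]{Mit} I.~Mitoma. Tightness of probabilities on $C([0,1];\cS')$ and
$D([0,1];\cS')$. \emph{Ann. Probab.} 11 (1983).
\bibitem[Mou26]{Mou} Q.~Moulard. Superdiffusive invariance principle for the two-dimensional
asymmetric simple exclusion process. arXiv:2610.18847.
\bibitem[O'D14]{OD} R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University
Press, 2014.
\bibitem[QV13]{QV} J.~Quastel and B.~Valk\'o. Diffusivity of lattice gases. \emph{Arch. Ration.
Mech. Anal.} 210 (2013). arXiv:1211.3716.
\bibitem[Yau04]{Yau} H.-T.~Yau. $(\log t)^{2/3}$ law of the two dimensional asymmetric simple
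exclusion process. \emph{Ann. of Math.} 159 (2004).
\end{thebibliography}

\end{document}
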